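\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Exact entropy and dimension formulas for shrinking target sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For maps with the exponential non-uniform specification property, Hou, Tian and Zhang gave a lower bound for the topological entropy of shrinking target sets. We show that in their setting the entropy equals a natural covering exponent of the targets, for all but countably many constant rescalings of the radii. For toral endomorphisms in any dimension we give closed formulas for both the entropy and the Hausdorff dimension. They hold for all centres below a sharp threshold on the shrinking rate, which is infinite for expanding matrices. Beyond the threshold they hold for almost all centres, finitely many rates excepted. The dimension is governed by the factorization of the characteristic polynomial over $\mathbb Q$. The formula disproves a conjecture of Hu, Huang, Li and Wu.
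\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous self-map of a compact metric space $(X,\dist)$. Given radii $\varphi:\N\to(0,1]$, centres $\mathcal Z=(z_n)$ in $X$ and an infinite set of times $S\subset\N$, the \emph{shrinking target set} is
\[
\SSS(f,\varphi,\mathcal Z,S):=\{x\in X:\dist(f^nx,z_n)<\varphi(n)\text{ for infinitely many }n\in S\}.
\]
Such sets were introduced by Hill and Velani \cite{HV95}. A recent account of their dimension theory is \cite{HHL}.

Hou, Tian and Zhang \cite{HTZ} estimated the entropy and the dimension of these sets in general systems. Their lower bounds use an exponential specification property, and their upper bounds use Lipschitz constants. The two sides meet when there is a single rate of expansion and at most one rate of contraction. On tori this covers hyperbolic automorphisms with two distinct eigenvalues and expanding matrices whose eigenvalues have equal moduli.

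The dimension problem for integer matrices goes back to \cite{HV99}, which settles expanding matrices when the targets shrink fast enough. Li, Liao, Velani and Zorin \cite{LLVZ} treated expanding matrices diagonalizable over $\Z$. Hu, Persson, Wu and Zhang \cite{HPWZ} treated hyperbolic $2\times2$ matrices and gave bounds in higher dimension. They also showed that the formula of \cite{HV99} fails for some non-expanding matrices. Hu, Huang, Li and Wu \cite{HHLW} treated expanding matrices with a rational Jordan form and some further examples. For general expanding matrices they improved the upper bound by means of successive minima, and conjectured that the improved bound is the dimension.

This paper closes the gap for the entropy in the setting of \cite{HTZ}, up to a rescaling of the radii. It also computes both entropy and dimension for toral endomorphisms, with no assumption of hyperbolicity, conformality or diagonalizability.

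\subsection{Statement of main results}
Throughout, $(\varphi_j,\mathcal Z_j,S_j)$, $j\ge1$, is a sequence of target data, with $\mathcal Z_j=(z_{j,n})_n$. Repetitions are allowed, so a single shrinking target set is a special case. Put
\[
\underline\tau_j:=\liminf_{n\in S_j}\frac{-\ln\varphi_j(n)}n,\qquad
\overline\tau_j:=\limsup_{n\in S_j}\frac{-\ln\varphi_j(n)}n,\qquad h:=h_{top}(f,X).
\]
For $c>0$ let
\[
E_{j,n}(c):=f^{-n}B(z_{j,n},c\varphi_j(n)),\qquad
\SSS(c):=\bigcap_{j\ge1}\limsup_{n\in S_j}E_{j,n}(c),\qquad \SSS:=\SSS(1).
\]

\subsubsection{Systems with exponential specification}
We use the hypothesis of \cite{HTZ}, which is recalled in Subsection \ref{sec-spec}:

\smallskip
(A) $(X,f)$ has the exponential non-uniform specification property with exponent $(\lambda_1,\lambda_2)$ at some scale $\eps_0$.
\smallskip

Write $\dist_k(x,y):=\max_{0\le t<k}\dist(f^tx,f^ty)$, and let $B_k(x,\eps)$ be the open ball for this metric. The \emph{Bowen content} of $E\subset X$ is
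\[
\mathcal C^s_\eps(E):=\inf\Big\{\sum_ie^{-sk_i}:E\subset\bigcup_iB_{k_i}(x_i,\eps),\ k_i\ge1\Big\}.
\]
The \emph{covering exponent} of the targets is $\beta(c):=\lim_{\eps\to0}\beta_\eps(c)$, where
\[
\beta_\eps(c):=\inf\Big\{s>0:\sum_{n\in S_j}\mathcal C^s_\eps(E_{j,n}(c))<\infty\text{ for some }j\Big\}.
\]
The function $\beta$ is non-decreasing. We write $\beta(c^-)$ for its left limit at $c$.

\begin{Thm}\label{thm-spec}
Let $f$ be surjective and satisfy (A), and suppose $\overline\tau_j<\lambda_1$ for every $j$. Then for every $c>0$,
\begin{equation}\label{eq-main}
\beta(c^-)\le h_{top}(f,\SSS(c))\le\beta(c).
\end{equation}
In particular $h_{top}(f,\SSS(c))=\beta(c)$ for all $c$ outside a countable set. Moreover:
\begin{enumerate}
\item if $f$ is $L$-Lipschitz with $L>1$, then $\dim_H\SSS(c)\ge\beta(c^-)/\ln L$;
\item if $f$ is a homeomorphism, $f^{-1}$ is $L_1$-Lipschitz and $f$ is $L_2$-Lipschitz, with $L_1,L_2>1$, then
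$\dim_H\SSS(c)\ge h/\ln L_1+\beta(c^-)/\ln L_2$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Theorem 1.1 of \cite{HTZ}, whose proof also uses surjectivity, consists of these three lower bounds for $c=1$, with $\beta(1^-)$ replaced by
\begin{equation}\label{eq-old}
\frac{\lambda_2(\lambda_1-\overline\tau)}{\lambda_1(\lambda_2+\overline\tau)}\,h,\qquad \overline\tau:=\sup_j\overline\tau_j<\lambda_1 .
\end{equation}
Apply that theorem to the radii $c\varphi_j$ with $c<1$, and then use the upper bound in \eqref{eq-main}. This shows that $\beta(1^-)$ is never smaller than \eqref{eq-old}. It is strictly larger in Example \ref{ex-cubic}.
\end{Rem}

\subsubsection{Toral endomorphisms}
Let $A$ be a nonsingular $d\times d$ integer matrix with at least one eigenvalue of modulus greater than $1$. Let $f_A$ be the induced map of $\T^d$. Factor the characteristic polynomial as $\prod_{i\in\mathcal I}P_i$, where the $P_i\in\Z[x]$ are monic and irreducible and may repeat.

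Let $\Lambda_i$ be the list of the numbers $\ln|\lambda|$ over the roots $\lambda$ of $P_i$, and let $\Lambda$ be the union of these lists. Sums and products over lists count multiplicity. With $x^+:=\max\{x,0\}$ we have $h=\sum_{l\in\Lambda}l^+$. For $\tau\ge0$ define
\begin{align}
H_A(\tau)&:=\min_{\substack{\ell\in\Lambda\\ \ell>0}}\bigg\{h-\frac1{\ell+\tau}\Big(\tau\sum_{l\in\Lambda,\,l>0}\min\{\ell,l\}+\ell\sum_{l\in\Lambda,\,l<0}\min\{\tau,|l|\}\Big)\bigg\},\label{eq-H}\\
D_A(\tau)&:=\min_{\substack{\ell\in\Lambda\\ \ell+\tau>0}}\bigg\{d-\frac1{\ell+\tau}\sum_{i\in\mathcal I}\Big(\sum_{l\in\Lambda_i}\big(\tau-(l-\ell)^+\big)\Big)^+\bigg\}.\label{eq-D}
\end{align}
The set of \emph{critical rates} and the \emph{threshold} are
\[
\mathcal E:=\{-\min\Lambda_i:|P_i(0)|=1\},\qquad\tau_A:=\min\mathcal E\quad(\min\emptyset:=\infty).
\]

\begin{Thm}\label{thm-torus}
Let $f=f_A$ and suppose that every $\underline\tau_j$ is finite.
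\begin{enumerate}
\item For every choice of centres,
\begin{equation}\label{eq-torus}
h_{top}(f_A,\SSS)\le\inf_jH_A(\underline\tau_j),\qquad \dim_H\SSS\le\inf_jD_A(\underline\tau_j).
\end{equation}
\item If $\underline\tau_j<\tau_A$ for every $j$, then both inequalities are equalities, for every choice of centres.
\item Let the centres be independent and uniformly distributed. Then almost surely the first inequality is an equality, and so is the second if no $\underline\tau_j$ lies in $\mathcal E$.
\item If $\underline\tau_j>\tau_A$ for some $j$, then $\mathcal Z_j$ can be chosen so that $\SSS=\emptyset$.
\end{enumerate}
\end{Thm}

Thus the threshold in (2) is sharp. At the finitely many critical rates we do not determine the almost sure dimension. There the proof gives the lower bound $\inf_j\lim_{\sigma\downarrow\underline\tau_j}D_A(\sigma)$. Theorem \ref{thm-torus} is proved directly, since it includes maps and rates to which Theorem \ref{thm-spec} does not apply.

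\subsection{Applications}
In this subsection $\SSS=\SSS(f_A,\varphi,\mathcal Z,S)$ is a single set with arbitrary centres, and $\tau:=\liminf_{n\in S}-\frac1n\ln\varphi(n)$ is finite.

\subsubsection{Irreducible matrices}
\begin{Cor}\label{cor-irr}
Suppose the characteristic polynomial of $A$ is irreducible. If $|\det A|\ge2$, or if $\tau<-\min\Lambda$, then
\[
h_{top}(f_A,\SSS)=H_A(\tau),\qquad
\dim_H\SSS=\min_{\ell\in\Lambda,\ \ell+\tau>0}\frac{\sum_{l\in\Lambda}\max\{\ell,l\}}{\ell+\tau}.
\]
If $|\det A|=1$ and $\tau>-\min\Lambda$, then both quantities vanish.
\end{Cor}

So the dimension formula of \cite{HV99} holds for irreducible matrices in this whole range.

\begin{Ex}\label{ex-cubic}
Let $A$ be the companion matrix of $x^3+3x^2-1$. Then $\Lambda=\{-\alpha_2,-\alpha_1,h\}$ with $\alpha_1\approx0.427$, $\alpha_2\approx0.631$ and $h=\alpha_1+\alpha_2$. For $0<\tau<\alpha_2$,
\[
h_{top}(f_A,\SSS)=\frac{h\,(h-\tau-\min\{\tau,\alpha_1\})}{h+\tau},\qquad
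\dim_H\SSS=\min\Big\{\frac{3h}{h+\tau},\frac{\alpha_2-\alpha_1}{(\tau-\alpha_1)^+}\Big\},
\]
where a positive number divided by $0$ is $\infty$. For $\tau<\alpha_1$, \cite{HTZ} places the entropy between $h^2(1-\tau/\alpha_1)/(h+\tau)$ and $h^2(1-\tau/\alpha_2)/(h+\tau)$. The true value lies strictly between the two, because $\alpha_1<h/2<\alpha_2$. For $\tau\ge\alpha_1$, \cite{HTZ} gives no lower bound.
\end{Ex}

\subsubsection{Expanding matrices}
\begin{Cor}\label{cor-exp}
If all eigenvalues of $A$ have modulus greater than $1$, then for every $\tau\ge0$,
\[
h_{top}(f_A,\SSS)=\min_{\ell\in\Lambda}\frac{\ell h+\tau\sum_{l\in\Lambda}(l-\ell)^+}{\ell+\tau},\qquad\dim_H\SSS=D_A(\tau).
\]
\end{Cor}

Let $A$ be expanding, with $\Lambda=\{l_1\le\dots\le l_d\}$, and take $\varphi(n)=e^{-\tau n}$, $S=\N$ and a constant centre. Suppose that the successive minima of the lattice $A^{-n}\Z^d$ are $e^{-n\theta_k+o(n)}$, $1\le k\le d$. In this case the conjecture in \cite[Section 1.1]{HHLW} asserts that $\dim_H\SSS$ equals
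\begin{equation}\label{eq-conj}
\overline s:=\min_{1\le i\le d}\frac{\sum_k\max\{l_i,l_k\}-\sum_k(\theta_k-l_i-\tau)^+}{l_i+\tau}.
\end{equation}

\begin{Ex}\label{ex-conj}
The conjecture fails for
\[
A=\begin{pmatrix}0&-200&0\\1&100&0\\0&0&3\end{pmatrix},\qquad\tau=\frac13 .
\]
Here $\dim_H\SSS=2+\ln3/(\ln3+\tau)\approx2.767$, whereas $\overline s\approx2.797$.
\end{Ex}

\textbf{Outline of the paper.}
Section \ref{sec-prel} contains the definitions, a Frostman lemma and the lattice estimates. Section \ref{sec-lower} proves the lower bounds in both theorems, and Section \ref{sec-upper} proves the upper bounds. The corollaries and examples are verified in Section \ref{sec-app}.

\section{Preliminaries}\label{sec-prel}

\subsection{Topological entropy}
Let $h_{top}(f,Z,\eps)$ be the infimum of those $s>0$ for which $Z$ has covers by balls $B_{k_i}(x_i,\eps)$ with $\min k_i$ arbitrarily large and $\sum e^{-sk_i}$ arbitrarily small. Bowen's entropy \cite{Bowen} is $h_{top}(f,Z):=\lim_{\eps\to0}h_{top}(f,Z,\eps)$.

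Let $N(k,\eps)$ be the least number of sets of $\dist_k$-diameter less than $\eps$ that cover $X$. The limit $h_\eps:=\lim_k\frac1k\ln N(k,\eps)$ exists, is finite, and increases to $h$ as $\eps\downarrow0$. Since $\mathcal C^s_\eps(X)=0$ for $s>h_\eps$, we have $\beta(c)\le h$.

The next lemma is a finite version of the dynamical Frostman lemma of Feng and Huang \cite{FH}.

\begin{Lem}\label{lem-frostman}
Suppose $\mathcal C^s_{4\eps}(E)\ge\kappa>0$, and let $v\in\N$. There is a finitely supported probability measure $\nu$ on $E$ such that $\nu(B_k(x,\eps))\le\kappa^{-1}e^{-sk}$ for all $x\in X$ and $1\le k\le v$.
\end{Lem}

\begin{proof}
Choose a finite set $E'\subset E$ such that the balls $B_v(y,\eps)$, $y\in E'$, cover $E$. Among the measures on $E'$ with $\nu(B_k(x,\eps))\le e^{-sk}$ for all $x$ and all $k\le v$, take one of largest total mass. There are only finitely many distinct constraints. So by maximality each $y\in E'$ lies in a ball for which equality holds. Fix one such ball for each $y$.

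Go through these balls in order of non-decreasing $k$, and keep a ball if it is disjoint from those already kept. The ball $B_k(x,\eps)$ of any $y$ meets a kept ball $B_{k'}(x',\eps)$ with $k'\le k$. Hence $B_v(y,\eps)\subset B_{k'}(x',4\eps)$. Summing over the kept balls gives $\kappa\le\sum e^{-sk'}\le\nu(E')$. It remains to normalize $\nu$.
\end{proof}

\subsection{Exponential specification property}\label{sec-spec}
Hypothesis (A) means that there is $p:\N\to\N$ with $p(n)=o(n)$ and the following property. Take finitely many points $x_i$, lengths $n_i$ and times $t_i$, with $t_1=0$ and $t_{i+1}\ge t_i+n_i+p(n_i)$. Then some $y\in X$ satisfies, for all $i$,
\begin{equation}\label{eq-spec}
\dist(f^{t_i+t}y,f^tx_i)\le\eps_0\,e^{-\min\{t\lambda_1,\,(n_i-1-t)\lambda_2\}}\qquad(0\le t<n_i).
\end{equation}
By compactness, the same holds for infinitely many segments. If $f$ is a homeomorphism, it also holds for two-sided sequences of segments. An infinite exponent implies the property with every finite value in its place. So we may take $\lambda_1$ and $\lambda_2$ finite. (If $\lambda_1=\infty$, we use for the $j$-th target data any finite value larger than $\overline\tau_j$.)

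\subsection{Lattice points in invariant boxes}
Let $\pi:\R^d\to\T^d$ be the projection. Let $m$ be the Haar probability measure on $\T^d$, which $f_A$ preserves. For each value $l$ in $\Lambda$, let $V_l\subset\R^d$ be the sum of the generalized eigenspaces for the eigenvalues of modulus $e^l$. The projections $\pr_l$ of the splitting $\R^d=\bigoplus V_l$ are polynomials in $A$. For positive numbers $\rho=(\rho_l)$ put
\[
K(\rho):=\{v\in\R^d:|\pr_lv|\le\rho_l\text{ for all }l\},\qquad\Pi_i(\rho):=\prod_{l\in\Lambda_i}\rho_l .
\]
Then $\vol K(\rho)=c_0\prod_i\Pi_i(\rho)$ for a constant $c_0>0$. Also $R(A)K(\rho)\subset\|R(A)\|K(\rho)$ for every real polynomial $R$.

Let $W$ be a rational $A$-invariant subspace. The characteristic polynomial of $A|_W$ is $P_I:=\prod_{i\in I}P_i$ for some $I\subset\mathcal I$. Since $W=\bigoplus(W\cap V_l)$, Hadamard's inequality gives
\begin{equation}\label{eq-section}
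\vol_W(K(\rho)\cap W)\le2^d\prod_{i\in I}\Pi_i(\rho).
\end{equation}
The lattice $W\cap\Z^d$ has covolume at least $1$ in $W$, because its Gram determinant is a positive integer.

The next proof adapts the classical argument showing that the successive minima of an ideal lattice are comparable.

\begin{Lem}\label{lem-lattice}
There is $C=C(A)$ such that for all $\rho$ and all $x\in\R^d$:
\begin{enumerate}
\item $\#\big((x+K(\rho))\cap\Z^d\big)\le C\prod_i\max\{1,\Pi_i(\rho)\}$;
\item $m(\pi K(\rho))\le C\prod_i\min\{1,\Pi_i(\rho)\}$;
\item if $\Pi_i(\rho)\ge C$ for all $i$, then $\pi K(\rho)=\T^d$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $K=K(\rho)$. Let $W$ be the smallest $A$-invariant subspace containing $K\cap\Z^d$, and let $P_I$ be the characteristic polynomial of $A|_W$. The space $W$ is spanned by the integer vectors $A^kv$, with $v\in K\cap\Z^d$ and $0\le k<d$. All of them lie in $\|A\|^dK$.

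A basis chosen among these vectors spans a parallelepiped inside $C_1K$, where $C_1=d\|A\|^d$. This parallelepiped contains a measurable fundamental domain $\mathcal F$ for $W\cap\Z^d$ in $W$. The sets $v+\mathcal F$, $v\in K\cap\Z^d$, are disjoint, have volume at least $1$, and lie in $(1+C_1)K\cap W$. By \eqref{eq-section},
\begin{equation}\label{eq-count}
\#(K\cap\Z^d)\le C_2\prod_{i\in I}\Pi_i(\rho),\qquad C_2=C_2(A).
\end{equation}
Differences of integer points of $x+K$ lie in $2K$. So (1) follows from \eqref{eq-count} applied to $2\rho$.

By averaging, some translate of $\frac12K$ contains at least $\vol(\frac12K)$ integer points. Hence $\#(K\cap\Z^d)\ge2^{-d}c_0\prod_i\Pi_i(\rho)$. Comparison with \eqref{eq-count} gives $\prod_{i\notin I}\Pi_i(\rho)\le2^dC_2/c_0$. If every $\Pi_i(\rho)$ exceeds $\max\{1,2^dC_2/c_0\}$, this forces $I=\mathcal I$. Then $W=\R^d$ and $\pi(C_1K)\supset\pi\mathcal F=\T^d$. Applying this to $\rho/C_1$ proves (3).

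For (2), now take $I:=\{i:\Pi_i(\rho)<1\}$ and $W:=\ker P_I(A)$. The polynomials $P_I$ and $R:=P_{\mathcal I\setminus I}$ are coprime. So $A|_W$ has characteristic polynomial $P_I$, and the integer matrix $R(A)$ maps $\R^d$ onto $W$. It induces a surjective homomorphism $\T^d\to\pi W$, which carries $m$ to the Haar probability measure of $\pi W$. This homomorphism maps $\pi K$ into $\pi(\|R(A)\|K\cap W)$. Therefore $m(\pi K)\le\vol_W(\|R(A)\|K\cap W)$. There are finitely many possible $R$, so \eqref{eq-section} gives (2).
\end{proof}

\subsection{Hausdorff dimension and entropy on the torus}\label{sec-cases}
We treat the two quantities together. Choose a weight $a$ on $\Lambda$ and sets $O_k\subset\R^d$, $k\ge1$, in one of two ways:
\begin{itemize}
\item[(D)] $a(l)=1$ and $O_k=\{v:|v|<e^{-k}\}$;
\item[(H)] $a(l)=l^+$ and $O_k=\{v:|A^tv|<\eps\text{ for }0\le t<k\}$, with $0<\eps\le1/(2\|A\|)$ fixed.
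\end{itemize}
Each $O_k$ is open, convex and symmetric, and lies in $B(0,\frac12)$. In case (H) the restriction on $\eps$ gives $B_k(x,\eps)=x+\pi O_k$.

Define $\dim_aZ$ in the same way as $h_{top}(f,Z,\eps)$, using covers by the sets $x_i+\pi O_{k_i}$. It equals $\dim_HZ$ in case (D) and $h_{top}(f_A,Z,\eps)$ in case (H). Our bounds for it will not depend on $\eps$.

By the Jordan form, there is a function $\xi(n)=C_0(n+1)^d$, with $C_0\ge1$, such that
\begin{gather}
\xi(n)^{-1}e^{nl}|v|\le|A^nv|\le\xi(n)e^{nl}|v|\qquad(v\in V_l,\ n\ge0),\label{eq-jordan}\\
\xi(k)^{-1}K\big((e^{-ka(l)})_l\big)\subset O_k\subset\xi(k)K\big((e^{-ka(l)})_l\big).\label{eq-O}
\end{gather}
In case (H), the second line follows from the first after enlarging $C_0$. For its right-hand inclusion, use the constraints at $t=0$ and $t=k-1$.

Put $\Delta:=\sum_{l\in\Lambda}a(l)$ and
\[
\Psi(\tau,t):=\sum_{i\in\mathcal I}\Big(\sum_{l\in\Lambda_i}\min\{\tau,\,ta(l)-l\}\Big)^+,\qquad
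F(\tau):=\inf_{t>0}\Big(\Delta-\frac{\Psi(\tau,t)}t\Big).
\]
Since $\sum_{l\in\Lambda_i}l=\ln|P_i(0)|\ge0$, we have $0\le\Psi(\tau,t)\le t\Delta$ for $t\ge0$. Thus $0\le F\le\Delta$.

For $\sigma\ge0$ with $\sigma\notin\mathcal E$, let
\[
J=J(\sigma):=\{i:|P_i(0)|\ge2\text{ or }\sigma<-\min\Lambda_i\},\qquad\Delta_J:=\sum_{i\in J}\sum_{l\in\Lambda_i}a(l).
\]
Then
\begin{equation}\label{eq-J}
\sum_{l\in\Lambda_i}\max\{-\sigma,l\}>0\quad(i\in J),\qquad
\sum_{l\in\Lambda_i}l=0\ \text{ and }\ \min\Lambda_i>-\sigma\quad(i\notin J).
\end{equation}

\begin{Lem}\label{lem-F}
On $[0,\infty)$ we have $F=D_A$ in case (D) and $F=H_A$ in case (H). If $\sigma\notin\mathcal E$, then $F$ is continuous at $\sigma$ and $F(\sigma)\le\Delta_{J(\sigma)}$.
\end{Lem}

\begin{proof}
Consider the points $t=(\ell+\tau)/a(\ell)$, where $\ell\in\Lambda$, $a(\ell)>0$ and $\ell+\tau>0$. There is at least one, since $\max\Lambda>0$. They cut $[0,\infty)$ into intervals on each of which $\Psi(\tau,\cdot)$ is convex. It is constant on the last interval, and $\Psi(\tau,0)=0$. Hence $\sup_{t>0}\Psi(\tau,t)/t$ is attained at one of these points.

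Substituting these points gives \eqref{eq-D} in case (D). In case (H) they satisfy $t\ge1$, so all terms $\min\{\tau,ta(l)-l\}$ are non-negative, and we obtain \eqref{eq-H}.

Let $\sigma\notin\mathcal E$. By \eqref{eq-J} there is $t_0>0$ with the following property when $|\tau-\sigma|\le t_0$ and $t\le t_0$. The $i$-th inner sum in $\Psi(\tau,t)$ is negative for $i\in J$, and it equals $t\sum_{l\in\Lambda_i}a(l)$ for $i\notin J$. So $\Delta-\Psi(\tau,t)/t=\Delta_J$ in this range. For $t\ge t_0$, the function $\tau\mapsto\Psi(\tau,t)/t$ is $(d/t_0)$-Lipschitz. Both remaining claims follow.
\end{proof}

\section{Lower bounds}\label{sec-lower}

\subsection{Proof of the lower bounds in Theorem \ref{thm-spec}}
As in \cite{HTZ}, we glue blocks of high entropy to orbit segments that hit the targets. There, each target is hit by one fixed segment. Here the high-entropy blocks fill only about $\sqrt n$ steps before a hit at time $n$. The rest of the orbit is drawn at random from a Frostman measure on $E_{j,n}$.

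We may assume $h>0$. Fix $c'<c$. Until the last paragraph of the proof we assume $\beta(c')>0$.

\medskip\noindent\textbf{Step 1: parameters and free blocks.}
Fix $0<s<s'<\beta(c')$, and choose $\eps>0$ with $\beta_{4\eps}(c')>s'$. Choose $\eta>0$ with $(3+s')\eta<s'-s$. Choose $g$ with
\[
\max\{s',h_\eps-\eta\}<g<h .
\]
Take $\delta\le\eps/4$ so small that the maximal cardinality of a $(q,4\delta)$-separated set has upper exponential growth rate larger than $g$. Take $b\in\N$ with $\eps_0e^{-b\min\{\lambda_1,\lambda_2\}}<\delta$. The error in \eqref{eq-spec} is then less than $\delta$, except at the first $b$ and the last $b$ times of a segment.

Since $p(n)=o(n)$, there is $q$ such that some $(q,4\delta)$-separated set has at least $e^{gQ}$ points, where $Q:=q+2b+p(q+2b)$. Let $\Gamma$ consist of one $f^b$-preimage of each of these points. A \emph{free block} is an orbit segment of length $q+2b$ starting in $\Gamma$, together with the gap after it. It occupies $Q$ units of time.

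\medskip\noindent\textbf{Step 2: hitting times.}
Let $(j_r)_{r\ge1}$ take every positive integer value infinitely often, and put $M_0=0$. Suppose $M_{r-1}$ is defined, and write $j=j_r$. The series $\sum_{n\in S_j}\mathcal C^{s'}_{4\eps}(E_{j,n}(c'))$ diverges. So its $n$-th term is at least $n^{-2}$ for infinitely many $n\in S_j$. For such $n$ put
\[
u:=M_{r-1}+Q\lfloor\sqrt n\rfloor,\qquad v:=n+1+\lceil\lambda_1n/\lambda_2\rceil,\qquad M_r:=v+p(v-u).
\]
We take $n$ so large that $n>u$ and
\begin{gather}
\eps_0e^{-\lambda_1(n-u)}<(c-c')\varphi_j(n),\label{eq-a}\\
n^2e^{gM_{r-1}}N(u+b,\eps)\le e^{(g+3\eta)u},\label{eq-b}\\
v-b\ge(1-\eta)M_r.\label{eq-c}
\end{gather}
These are possible because $\overline\tau_j<\lambda_1$, $h_\eps<g+\eta$ and $p(n)=o(n)$, respectively. Denote the chosen values by $n_r,u_r,v_r$. Lemma \ref{lem-frostman} provides a finitely supported probability measure $\nu_r$ on $E_{j_r,n_r}(c')$ with
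\begin{equation}\label{eq-nu}
\nu_r(B_k(x,\eps))\le n_r^2e^{-s'k}\qquad(x\in X,\ 1\le k\le v_r).
\end{equation}

\medskip\noindent\textbf{Step 3: points of $\SSS(c)$.}
Let $\Omega:=\prod_{r\ge1}\big(\Gamma^{\lfloor\sqrt{n_r}\rfloor}\times\supp\nu_r\big)$. Let $\mathbb P$ be the product of the uniform measures on the copies of $\Gamma$ and of the measures $\nu_r$.

For each $r$, a point $\omega\in\Omega$ prescribes free blocks that fill the time interval $[M_{r-1},u_r)$. It also prescribes the segment $(f^tx_r)_{u_r\le t<v_r}$ on $[u_r,v_r)$, where $x_r$ is its coordinate in $\supp\nu_r$. Choose a point $y(\omega)$ that follows all these segments as in \eqref{eq-spec}.

Since $(v_r-1-n_r)\lambda_2\ge n_r\lambda_1$, inequality \eqref{eq-a} gives
\[
\dist(f^{n_r}y(\omega),f^{n_r}x_r)\le\eps_0e^{-\lambda_1(n_r-u_r)}<(c-c')\varphi_{j_r}(n_r).
\]
So $y(\omega)\in E_{j_r,n_r}(c)$ for all $r$, and therefore $y(\omega)\in\SSS(c)$.

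\medskip\noindent\textbf{Step 4: mass of a Bowen ball.}
Let $\mathbb P^*$ denote outer measure. We claim that
\begin{equation}\label{eq-mass}
\mathbb P^*\{\omega:y(\omega)\in B_k(x,\delta)\}\le e^{gQ}e^{-sk}\qquad(x\in X,\ k\ge1).
\end{equation}
Call the set on the left $\Omega'$. It lies in the product of its coordinate projections, so it suffices to bound their measures.

Consider a time $t<k$ in a prescribed segment, other than its first $b$ and last $b$ times. The points prescribed at time $t$ by any two elements of $\Omega'$ are less than $4\delta$ apart. Hence, for each free block that ends by time $k$, the projection of $\Omega'$ has at most one point. Its measure is at most $e^{-gQ}$.

Now suppose $u_r\le k$, and put $k_r:=\min\{k,M_r\}$ and $k':=\min\{k,v_r-b\}$. By \eqref{eq-c}, $k'\ge(1-\eta)k_r$. Any two points in the projection of $\Omega'$ to $\supp\nu_r$ have orbits less than $4\delta\le\eps$ apart at the times $u_r+b\le t<k'$. Intersect this projection with a set of $\dist_{u_r+b}$-diameter less than $\eps$. The result lies in a single ball $B_{k'}(\cdot,\eps)$. By \eqref{eq-nu}, the projection has measure at most $N(u_r+b,\eps)n_r^2e^{-s'k'}$.

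By \eqref{eq-b}, the coordinates of stage $r$ therefore contribute a factor of at most
\[
e^{-g(u_r-M_{r-1})}N(u_r+b,\eps)\,n_r^2e^{-s'k'}\le e^{3\eta u_r-s'(1-\eta)k_r}\le e^{-sk_r}.
\]
Take the largest $r$ with $u_r\le k$, or $r=0$ if there is none. If $k\le M_r$, then \eqref{eq-mass} follows. Otherwise $M_r<k<u_{r+1}$. Stage $r$ then contributes at most $e^{-sM_r}$, and the free blocks of stage $r+1$ contribute at most $e^{-g(k-M_r-Q)}$. Since $g>s$, we again obtain \eqref{eq-mass}.

\medskip\noindent\textbf{Step 5: entropy, and dimension for Lipschitz maps.}
If the balls $B_{k_i}(x_i,\delta)$ cover $\SSS(c)$, then \eqref{eq-mass} gives $\sum e^{-sk_i}\ge e^{-gQ}$. So $h_{top}(f,\SSS(c))\ge s$.

Let $f$ be $L$-Lipschitz. A set $U$ of diameter at most $\varrho$, with $\varrho$ small, lies in a ball $B_k(x,\delta)$ with $k=\lfloor\ln(\delta/\varrho)/\ln L\rfloor$. Thus $\mathbb P^*\{y(\omega)\in U\}\le C\varrho^{s/\ln L}$, with $C$ independent of $U$. Countable subadditivity gives $\dim_H\SSS(c)\ge s/\ln L$.

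Letting $s\uparrow\beta(c')$ and $c'\uparrow c$ proves the lower bound in \eqref{eq-main} and item (1).

\medskip\noindent\textbf{Step 6: dimension for bi-Lipschitz homeomorphisms.}
Add to $\Omega$ independent free blocks starting at the times $-Q,-2Q,\dots$, and let $y(\omega)$ follow them too. Let $U$ have diameter at most $\varrho$, and put $k_i:=\lfloor\ln(\delta/\varrho)/\ln L_i\rfloor$ for $i=1,2$.

The orbits of any two points of $U$ are less than $\delta$ apart at the times $-k_1<t<k_2$. This determines at least $k_1/Q-1$ of the new blocks. Together with Step 4, we get
\[
\mathbb P^*\{y(\omega)\in U\}\le e^{2gQ}e^{-gk_1-sk_2}\le C\varrho^{\,g/\ln L_1+s/\ln L_2}.
\]
Letting $g\uparrow h$, $s\uparrow\beta(c')$ and $c'\uparrow c$ proves item (2).

Finally, suppose $\beta(c')=0$. Only item (2) needs an argument. Take $s=0$ and any $g\in(0,h)$. Choose $n_r\in S_{j_r}$ subject only to $n_r>u_r$ and \eqref{eq-a}. Let $\nu_r$ be a point mass in $E_{j_r,n_r}(c')$, which is non-empty by surjectivity. Then \eqref{eq-mass} is trivial, and Steps 3 and 6 apply unchanged. \qed

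\subsection{Proof of Theorem \ref{thm-torus}(2)--(4)}
We work in either case of Subsection \ref{sec-cases}. The matching upper bound, item (1), is proved independently in Section \ref{sec-upper}.

The first lemma is a large intersection principle in the sense of Falconer \cite{Fal}. In case (D) it is essentially due to Persson and Reeve \cite{PR}; see also \cite{Per,He}. We give a proof that covers both cases.

\begin{Lem}\label{lem-large}
Let $0<s<s'\le\Delta$, and let $U_1,U_2,\dots$ be open subsets of $\T^d$. Suppose that for each $r$ there are a constant $C_r$ and probability measures $\nu_1,\nu_2,\dots$ on $U_r$ that converge weakly to $m$ and satisfy $\nu_i(x+\pi O_k)\le C_re^{-s'k}$ for all $i,k,x$. Then $\dim_a\bigcap_rU_r\ge s$.
\end{Lem}

\begin{proof}
Put $\|\mu\|:=\sup_{k,x}e^{sk}\mu(x+\pi O_k)$. By \eqref{eq-O}, $M:=\|m\|+1$ is finite. We construct continuous probability densities $\psi_0=1,\psi_1,\dots$ with
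\[
\|\psi_rm\|<M,\qquad\supp\psi_r\subset U_r\cap\{\psi_{r-1}>0\}.
\]
Given $\psi=\psi_{r-1}$, take the measures $\nu_i$ for $U_r$ and put $\nu_i':=\psi\nu_i/\int\psi\,d\nu_i$. These converge weakly to $\psi m$, and $\nu_i'\le2(\max\psi)\nu_i$ for large $i$. So there is $k_1$, independent of $i$, such that $e^{sk}\nu_i'(x+\pi O_k)\le\frac12$ for all $k\ge k_1$, all $x$ and all large $i$.

For each $k<k_1$, the boundary of $\pi O_k$ is $m$-null. Weak convergence and compactness of $\T^d$ therefore give
\[
\limsup_i\,\sup_x\nu_i'(x+\pi O_k)\le\sup_x(\psi m)(x+\pi O_k).
\]
Hence $\|\nu_i'\|<M$ for some $i$. Restrict this measure to a compact subset of $U_r\cap\{\psi>0\}$ of almost full mass, and normalize. The norm stays below $M$. Then convolve with a continuous probability density supported close enough to $0$. This does not increase the norm, and it yields $\psi_r$.

A weak limit point $\mu$ of $(\psi_rm)$ is carried by $\bigcap_r\supp\psi_r\subset\bigcap_rU_r$. It satisfies $\|\mu\|\le M$, because the sets $x+\pi O_k$ are open. So every cover of $\bigcap_rU_r$ by sets $x_i+\pi O_{k_i}$ has $\sum e^{-sk_i}\ge1/M$.
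\end{proof}

Fix $\sigma>0$ with $\sigma\notin\mathcal E$, and a sequence of centres $(z_n)$. Put
\[
J:=J(\sigma),\qquad W:=\ker P_J(A),\qquad Y:=\pi W,\qquad\overline X:=\T^d/Y .
\]
The polynomials $P_J$ and $P_{\mathcal I\setminus J}$ are coprime. So they are the characteristic polynomials of $A$ on $W$ and on $\R^d/W$, respectively. In particular $f_A$ induces an automorphism $\bar f$ of the torus $\overline X$. This torus is a point exactly when $\sigma<\tau_A$.

Write $\bar x$ for the image of $x$ in $\overline X$, and put $w_n:=\bar f^{-n}\bar z_n$. By \eqref{eq-J}, the linear part of $\bar f^{-1}$ has spectral radius less than $e^\sigma$. So for all small $\gamma>0$ and all large $n$,
\begin{equation}\label{eq-collapse}
\dist(f_A^nx,z_n)<2e^{-\sigma n}\quad\Longrightarrow\quad\dist(\bar x,w_n)<e^{-\gamma n}.
\end{equation}
For $w\in\overline X$, let $m_w$ be the Haar probability measure on the coset of $Y$ over $w$. It depends continuously on $w$, and $m=\int m_w\,dw$. Finally, let $\mu_n$ be the normalized restriction of $m$ to $G_n:=f_A^{-n}B(z_n,e^{-\sigma n})$.

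\begin{Prop}\label{prop-mu}
Let $0<s<F(\sigma)$.
\begin{enumerate}
\item If $w_n\to w$ along a subsequence, then $\mu_n\to m_w$ weakly along it.
\item There is $C$ such that $\mu_n(x+\pi O_k)\le Ce^{-sk}$ for all large $n$ and all $k,x$.
\end{enumerate}
\end{Prop}

\begin{proof}
Below, $C$ denotes constants independent of $n$, $k$ and $x$. Note that $W\ne0$, since $\Delta_J\ge F(\sigma)>0$.

\medskip\noindent\textbf{Step 1: equidistribution along $Y$.}
Put $\rho_l:=e^{-2\gamma n}\max\{e^{-\sigma n},e^{nl}\}$. If $\gamma$ is small, \eqref{eq-J} shows that $\Pi_i(\rho)\to\infty$ as $n\to\infty$ for every $i\in J$. Apply Lemma \ref{lem-lattice}(3) to $A|_W$, written in a basis of $W\cap\Z^d$. Together with \eqref{eq-jordan}, this gives, for large $n$,
\[
W\subset\Z^d+K(\rho)\subset\Z^d+B(0,e^{-(\sigma+\gamma)n})+A^nB(0,e^{-\gamma n}).
\]
Since $A^nW=W$, for each $y\in Y$ there is $v\in B(0,e^{-\gamma n})$ such that $f_A^n(y-\pi v)$ is within $e^{-(\sigma+\gamma)n}$ of $0$. Therefore
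\[
G_n+y-\pi v\subset G_n':=f_A^{-n}B\big(z_n,(1+e^{-\gamma n})e^{-\sigma n}\big).
\]
Let $R\subset\T^d$ be a Borel set and $R^+$ its open $e^{-\gamma n}$-neighbourhood. Translation by $y-\pi v$ shows that $m(G_n\cap R)\le m(G_n'\cap(R^++y))$. Averaging over $y\in Y$ gives $m(G_n\cap R)\le\int_{G_n'}m_{\bar x}(R^+)\,dm(x)$. Hence
\begin{equation}\label{eq-equi}
\mu_n(R)\le(1+e^{-\gamma n})^d\sup_{x\in G_n'}m_{\bar x}(R^+).
\end{equation}
If $w_n\to w$ and $R$ is closed, then \eqref{eq-collapse} and \eqref{eq-equi} give $\limsup\mu_n(R)\le m_w(R)$. This proves (1).

\medskip\noindent\textbf{Step 2: large scales.}
Fix $t_0>0$ with $t_0\max a<\gamma$, and let $k\le t_0n$. For large $n$, \eqref{eq-O} gives $B(0,e^{-\gamma n})\subset O_k$. So $R=x+\pi O_k$ satisfies $R^+\subset x+\pi(2O_k)$.

The preimage in $\R^d$ of a coset of $Y$ is a uniformly separated union of translates of $W$. A translate of $2O_k$ meets boundedly many of them, and it meets each one within a translate of $4O_k\cap W$. By \eqref{eq-equi}, \eqref{eq-section} and \eqref{eq-O},
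\[
\mu_n(R)\le C\vol_W(4O_k\cap W)\le C\xi(k)^de^{-k\Delta_J}\le Ce^{-sk}.
\]
The last inequality uses $s<F(\sigma)\le\Delta_J$, from Lemma \ref{lem-F}.

\medskip\noindent\textbf{Step 3: small scales.}
Let $t:=k/n>t_0$, and now put
\[
\rho_l:=\xi(n)\xi(k)e^{nl-ka(l)},\qquad\rho_l':=\|\pr_l\|\,e^{-\sigma n},\qquad\rho_l'':=\max\{\rho_l,\rho_l'\}.
\]
Then $A^nO_k\subset K(\rho)$ and $B(0,e^{-\sigma n})\subset K(\rho')$. The change of variables $v\mapsto A^nv$ gives, for some $x'\in\R^d$,
\[
m\big(G_n\cap(x+\pi O_k)\big)\le|\det A|^{-n}\sum_{z\in\Z^d}\vol\big(K(\rho)\cap(x'+z+K(\rho'))\big).
\]
A term is non-zero only if $x'+z\in2K(\rho'')$. By Lemma \ref{lem-lattice}(1), there are at most $C\prod_i\max\{1,\Pi_i(\rho'')\}$ such terms. Each is at most
\[
C\prod_{l\in\Lambda}\min\{\rho_l,\rho_l'\}=C\,\frac{\prod_{l\in\Lambda}\rho_l\rho_l'}{\prod_i\Pi_i(\rho'')}.
\]
We have $\prod_{l\in\Lambda}\rho_l=(\xi(n)\xi(k))^d|\det A|^ne^{-k\Delta}$ and $\prod_{l\in\Lambda}\rho_l'\le Cm(G_n)$. Also $\rho_l''\ge e^{-n\min\{\sigma,\,ta(l)-l\}}$. Therefore
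\begin{align*}
\mu_n(x+\pi O_k)&\le C(\xi(n)\xi(k))^de^{-k\Delta}\prod_i\max\{1,\Pi_i(\rho'')^{-1}\}\\
&\le C(\xi(n)\xi(k))^de^{-k\Delta+n\Psi(\sigma,t)}\le C(\xi(n)\xi(k))^de^{-kF(\sigma)}.
\end{align*}
Since $n<k/t_0$ and $s<F(\sigma)$, this is at most $Ce^{-sk}$.
\end{proof}

\begin{proof}[Proof of items (2) and (3)]
For each $j$ take a rational $\sigma_j>\underline\tau_j$ with $\sigma_j\notin\mathcal E$. In item (2), also take $\sigma_j<\tau_A$. The set $S_j':=\{n\in S_j:\varphi_j(n)\ge e^{-\sigma_jn}\}$ is infinite. Form $\overline X$, $w_n$ and $\mu_n$ from $\sigma_j$ and $\mathcal Z_j$.

Every point of $\overline X$ is a limit point of $(w_n)_{n\in S_j'}$. In item (2) this holds because $\overline X$ is a point. In item (3) the $w_n$ are independent and uniformly distributed. So it holds almost surely, simultaneously for all $j$ and all the countably many choices of $\sigma_j$.

Let $0<s<s'<\inf_jF(\sigma_j)$, and put
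\[
U_{j,n_0}:=\bigcup_{n\in S_j,\ n\ge n_0}E_{j,n}(1).
\]
These sets are open, and their intersection over $j$ and $n_0$ is $\SSS$. For large $n\in S_j'$, the measure $\mu_n$ is carried by $U_{j,n_0}$. By Proposition \ref{prop-mu}(1), every $m_w$ is a weak limit of these measures. Hence $m$ is a weak limit of their finite convex combinations. By Proposition \ref{prop-mu}(2), these combinations give mass at most $C_je^{-s'k}$ to each set $x+\pi O_k$.

Lemma \ref{lem-large} now gives $\dim_a\SSS\ge s$. So $\dim_a\SSS\ge\inf_jF(\sigma_j)$. Since the $\sigma_j$ can be chosen arbitrarily close to the $\underline\tau_j$,
\[
\dim_a\SSS\ge\inf_j\lim_{\sigma\downarrow\underline\tau_j}F(\sigma).
\]
By Lemma \ref{lem-F}, $D_A$ is continuous outside $\mathcal E$. By \eqref{eq-H}, $H_A$ is continuous everywhere. Together with item (1), this proves (2) and (3).
\end{proof}

\begin{proof}[Proof of item (4)]
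Choose $\sigma\in(\tau_A,\underline\tau_j)\setminus\mathcal E$. Then $\overline X$ has positive dimension. So we can choose $\mathcal Z_j$ with $\dist(w_n,0)=1/n$ for all large $n$.

Suppose $x\in\SSS$. By \eqref{eq-collapse}, $\dist(\bar x,w_n)<e^{-\gamma n}$ for infinitely many $n$. This forces $\bar x=0$. But then $1/n<e^{-\gamma n}$ for infinitely many $n$, which is false.
\end{proof}

\section{Upper bounds}\label{sec-upper}

\subsection{Proof of the upper bound in Theorem \ref{thm-spec}}
Let $s>\beta_\eps(c)$. Then $\sum_{n\in S_j}\mathcal C^s_\eps(E_{j,n}(c))$ converges for some $j$. For every $n_0$, the set $\SSS(c)$ is contained in the union of the $E_{j,n}(c)$ with $n\in S_j$ and $n\ge n_0$. So it has covers by balls $B_{k_i}(x_i,\eps)$ with $\sum e^{-sk_i}$ arbitrarily small. Smallness of this sum forces $\min k_i$ to be large. Hence $h_{top}(f,\SSS(c),\eps)\le\beta_\eps(c)$, and we let $\eps\to0$.

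A monotone function has at most countably many discontinuities. This completes the proof of Theorem \ref{thm-spec}. \qed

\subsection{Proof of Theorem \ref{thm-torus}(1)}
Fix $j$, a real number $\tau<\underline\tau_j$ and $t>0$. Let $n\in S_j$ be so large that $\varphi_j(n)\le e^{-\tau n}$, and put $k:=\lceil tn\rceil$. Take a maximal family of points $x_i\in E_{j,n}(1)$ for which the sets $x_i+\pi(\frac12O_k)$ are disjoint. Then the sets $x_i+\pi O_k$ cover $E_{j,n}(1)$.

By \eqref{eq-O}, each of the disjoint sets has measure at least $e^{-nt\Delta-O(\ln n)}$. By \eqref{eq-jordan} and \eqref{eq-O}, all of them lie in
\[
f_A^{-n}\big(z_{j,n}+\pi(B(0,e^{-\tau n})+A^nO_k)\big)\subset f_A^{-n}\big(z_{j,n}+\pi K(\rho)\big),
\]
where $\rho_l:=C\xi(n)\xi(k)e^{-n\min\{\tau,\,ta(l)-l\}}$. By Lemma \ref{lem-lattice}(2) and the invariance of $m$, the last set has measure at most $e^{-n\Psi(\tau,t)+O(\ln n)}$.

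So the number of points $x_i$ is at most $e^{n(t\Delta-\Psi(\tau,t))+O(\ln n)}$. Multiplied by $e^{-sk}$, these numbers are summable in $n$ whenever $s>\Delta-\Psi(\tau,t)/t$. Thus $\dim_a\SSS\le\Delta-\Psi(\tau,t)/t$.

Let $\tau\uparrow\underline\tau_j$, take the infimum over $t$ and $j$, and apply Lemma \ref{lem-F}. This gives \eqref{eq-torus}. \qed

\section{Applications}\label{sec-app}

\subsection{Proof of Corollary \ref{cor-irr}}
Here $\tau_A=\infty$ if $|\det A|\ge2$, and $\tau_A=-\min\Lambda$ otherwise. With a single factor, the term of \eqref{eq-D} with index $\ell$ is
\[
\min\Big\{d,\ \frac{\sum_{l\in\Lambda}\max\{\ell,l\}}{\ell+\tau}\Big\}.
\]
The fraction is at most $d$ for $\ell=\max\Lambda$. So the first assertion follows from Theorem \ref{thm-torus}(2).

Now let $|\det A|=1$ and $\tau>-\min\Lambda$. The fraction vanishes for $\ell=\min\Lambda$. Since $\sum_{l<0}|l|=h$, the term of \eqref{eq-H} with $\ell=\max\Lambda$ vanishes too. Apply Theorem \ref{thm-torus}(1). \qed

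The polynomial $x^3+3x^2-1$ has no rational root, and its roots are approximately $-2.879$, $-0.653$ and $0.532$. The formulas in Example \ref{ex-cubic} follow by substitution.

\subsection{Proof of Corollary \ref{cor-exp}}
For an expanding matrix, $|P_i(0)|>1$ for every $i$. So $\tau_A=\infty$ and Theorem \ref{thm-torus}(2) applies. The entropy formula is \eqref{eq-H}, rewritten using $l-\min\{\ell,l\}=(l-\ell)^+$. \qed

\subsection{Verification of Example \ref{ex-conj}}
The irreducible factors are $x^2-100x+200$ and $x-3$. Their lists are $\{l_1,l_3\}$ and $\{l_2\}$, where
\[
l_1=\ln(50-\sqrt{2300})\approx0.7138,\quad l_2=\ln3\approx1.0986,\quad l_3=\ln(50+\sqrt{2300})\approx4.5845 .
\]
For $\tau=\frac13$, the three terms in \eqref{eq-D} are
\[
3,\qquad3-\frac\tau{l_2+\tau}\approx2.767,\qquad\frac{3l_3}{l_3+\tau}\approx2.797 .
\]
By Corollary \ref{cor-exp}, the dimension is the middle one.

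Let $A_0$ be the upper left $2\times2$ block of $A$. If $v$ is a shortest non-zero vector of $A_0^{-n}\Z^2$, then $A_0v$ lies in the same lattice. It is independent of $v$, because $A_0$ has no rational eigenvalue. So the two successive minima of this lattice are comparable. By Minkowski's second theorem, both are of order $200^{-n/2}$.

Thus the exponents $\theta_k$ are $\frac12\ln200$, $\frac12\ln200$ and $\ln3$. The three terms in \eqref{eq-conj} are then
\[
3,\qquad\frac{4l_2+2\tau-l_1}{l_2+\tau}\approx3.036,\qquad\frac{3l_3}{l_3+\tau}\approx2.797 .
\]
Hence $\overline s\approx2.797>\dim_H\SSS$. \qed

\end{document}
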